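# Regular factors and the $k$-th binding number: the exact range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Lavrov, Ma, Vandenbussche and van der Holst proved that, for $k\ge2$, an $n$-vertex graph with $k$-th binding number at least $1$ has a $k$-factor if $kn$ is even. They left open whether such graphs have $t$-factors for $k+1\le t\le 2k-1$. We settle this problem for all $k$ and $t$. The same hypothesis gives a $t$-factor for every $t\le 2k-2$ with $tn$ even. For every $k\ge2$, it does not force a $(2k-1)$-factor in graphs of even order, although it does force a fractional one. In split graphs of even order it forces a $(2k-1)$-factor, which is also best possible.

## 1. Introduction

Graphs are finite and simple unless stated otherwise, and $k\ge2$ is an integer throughout. A *$t$-factor* is a $t$-regular spanning subgraph. For $A\subseteq V(G)$, let $d_A(v)$ be the number of neighbours of $v$ in $A$, and put
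$$\Lambda_G(A)=\{v\in V(G): d_A(v)\ge k\}.$$
Generalizing Woodall's binding number [7], Chen, Lavrov, Ma, Vandenbussche and van der Holst [3] defined the *$k$-th binding number*
$$\beta^k(G)=\min\left\{\frac{|\Lambda_G(A)|}{|A|}:\ |A|\ge k,\ \Lambda_G(A)\ne V(G)\right\},$$
with $\beta^k(G)=0$ if $|V(G)|<k$. Thus $\beta^k(G)\ge1$ means that $|V(G)|\ge k$ and that $|\Lambda_G(A)|\ge|A|$ whenever $|A|\ge k$.

### Previous results

Barát, Grzesik, Jung, Nagy and Pálvölgyi [1] proved that $\beta^2(G)\ge1$ forces a $2$-factor. Chen et al. [3] obtained the following for $n$-vertex graphs $G$ with $\beta^k(G)\ge1$.

* If $kn$ is even, then $G$ has a $k$-factor. This is their main theorem. Their results also give $t$-factors for $t<k$ when $tn$ is even.
* If $G$ is a split graph and $n$ is even, then $G$ has a $(k+1)$-factor.
* $G$ need not have a $2k$-factor. An example is a clique together with one further vertex of degree $2k-1$.

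They posed the existence of $t$-factors for $k+1\le t\le 2k-1$ as an open problem [3, Section 8]. To our knowledge these are the best results to date. The recent paper of Fan and Liu [4] quotes the $k$-factor theorem in the same form and studies different, extremal, questions about $\beta^k$.

### New results

We raise the degree from $k$ to $2k-2$ under the same hypothesis.

**Theorem 1.** *Let $G$ be an $n$-vertex graph with $\beta^k(G)\ge1$, and let $t$ be an integer with $1\le t\le 2k-2$.*

1. *If $tn$ is even, then $G$ has a $t$-factor.*
2. *If $tn$ is odd, then for every vertex $v$ and each $t'\in\{t-1,t+1\}$, there is a spanning subgraph of $G$ in which $v$ has degree $t'$ and all other vertices have degree $t$.*

The value $2k-2$ is optimal for every $k$, even under a slightly stronger hypothesis.

**Theorem 2.** *For every $k\ge2$ there are arbitrarily large chordal graphs $G$ of even order with*
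$$\beta^k(G)\ge 1+\frac1{80k^2}$$
*that have no $t$-factor for any $t\ge 2k-1$.*

So, subject to $tn$ being even, **the condition $\beta^k(G)\ge1$ forces a $t$-factor if and only if $t\le 2k-2$.** In particular, it forces a $(k+1)$-factor when $k\ge3$, but not when $k=2$.

The constant $1$ in the hypothesis cannot be lowered for any $t\ge1$. As in [3], the join of $K_{n/2-1}$ with an independent set of size $n/2+1$ has no regular factor of positive degree, and its $k$-th binding number tends to $1$.

The failure at $2k-1$ is caused by parity. It disappears for fractional factors and for split graphs.

**Theorem 3.** *Let $G$ be a graph with $\beta^k(G)\ge1$.*

1. *$G$ has a fractional $(2k-1)$-factor: its edges can be given weights in $\{0,\frac12,1\}$ that sum to $2k-1$ at every vertex.*
2. *If $G$ has even order and no induced $2K_2$, then $G$ has a $(2k-1)$-factor. In particular, this holds for split graphs of even order.*

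Part 2 improves the degree $k+1$ of [3] to $2k-1$. Both parts are best possible, since the example from [3] with a vertex of degree $2k-1$ is a split graph.

The only external result used in the proofs is Tutte's $f$-factor theorem. The main new tool is Lemma 4, an inequality valid in every graph. Section 3 applies it to an auxiliary bipartite graph to estimate the terms in Tutte's condition. Section 4 deduces Theorems 1 and 3, and Section 5 proves Theorem 2.

We write $e(H)$ for the number of edges of a graph $H$, $e(A)$ for the number of edges inside a vertex set $A$, and $e(A,B)$ for the number of edges between disjoint sets $A$ and $B$. Components are identified with their vertex sets.

## 2. An inequality for all graphs

**Lemma 4.** *Every graph $H$ has a vertex set $A$ such that*
$$|V(H)\setminus A|+|\Lambda_H(A)|\le\frac{2e(H)}{2k-1}.$$

The proof uses the closure operation of $k$-neighbour bootstrap percolation [2]. The idea of maximizing a weight like the one below appears in Favaron's work on $k$-domination [5].

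*Proof.* For $A\subseteq V(H)$ put
$$w(A)=(2k-1)|A|-2e(A).$$
Adding a vertex $v\notin A$ to $A$ changes $w$ by $2k-1-2d_A(v)$.

Call $A$ *closed* if $\Lambda_H(A)\subseteq A$. Let $\langle A\rangle$ be obtained from $A$ by repeatedly adding a vertex with at least $k$ neighbours in the current set, for as long as this is possible. Then $\langle A\rangle$ is closed and lies in every closed set containing $A$. Each addition lowers $w$ by at least $1$, so
$$w(\langle A\rangle)\le w(A)-|\langle A\rangle\setminus A|.\tag{1}$$

Among the closed sets, choose $A$ with $w(A)$ maximum and, subject to this, with $|A|$ minimum. Let $Z=A\setminus\Lambda_H(A)$. We claim that $\langle Z\rangle=A$.

Suppose not. Then there is a closed set $B$ with $Z\subseteq B\subsetneq A$, and we take one that is maximal under inclusion. By maximality,
$$\langle B\cup\{x\}\rangle=A\qquad\text{for every }x\in A\setminus B.\tag{2}$$
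Fix $u\in A\setminus B$. Since $u\notin Z$, we have $d_A(u)\ge k$. Since $B$ is closed, we have $d_B(u)\le k-1$. So $u$ has a neighbour in $A\setminus B$, and hence $|A\setminus B|\ge2$.

By (2), there is therefore a vertex $v\in A\setminus(B\cup\{u\})$ with at least $k$ neighbours in $B\cup\{u\}$. As $B$ is closed, $d_B(v)=k-1$, and so $w(B\cup\{v\})=w(B)+1$. Applying (1) and (2) to $B\cup\{v\}$ gives
$$w(A)\le w(B)+1-\bigl(|A\setminus B|-1\bigr)\le w(B).$$
This contradicts the choice of $A$ and proves the claim.

The set $V(H)$ is closed. Hence the claim and (1) give
$$(2k-1)|V(H)|-2e(H)=w(V(H))\le w(A)\le w(Z)\le(2k-1)|Z|.$$
Since $A$ is closed, $|Z|=|A|-|\Lambda_H(A)|$, and the lemma follows. ∎

## 3. The main estimate

In this section $G$ is a graph with vertex set $V$, order $n$ and $\beta^k(G)\ge1$. We use the hypothesis mostly in the following form:
$$\text{if }\Lambda_G(A)\subseteq B\text{ and }|B|\ge k-1,\text{ then }|A|\le|B|.\tag{3}$$
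This is trivial when $|A|\le k-1$, and it follows from $\beta^k(G)\ge1$ when $|A|\ge k$.

For disjoint $S,T\subseteq V$, let $c(S,T)$ be the number of components of $G-S-T$, and put
$$D(S,T)=\sum_{v\in T}d_{V\setminus S}(v).$$

**Proposition 5.** *Let $S,T\subseteq V$ be disjoint.*

*(a) $D(S,T)\ge(2k-1)(|T|-|S|)$.*

*(b) If $S\cup T\neq\emptyset$ and $1\le t\le 2k-2$, then $D(S,T)\ge t(|T|-|S|)+c(S,T)$.*

We need two lemmas. The degree bound in the first is already in [3].

**Lemma 6.** *Every vertex of $G$ has degree at least $2k-1$, and any two vertices have at least $2k-2$ common neighbours.*

*Proof.* Let $Q$ be a set of $j\in\{1,2\}$ vertices. Every $k$-set has at least $k$ common neighbours, and $Q$ lies in a $k$-set. So we can choose a set $Q'$ of $k-j$ common neighbours of $Q$. The $k$-set $Q\cup Q'$ has at least $k$ common neighbours, none of which lies in $Q'$. Hence $Q$ has at least $2k-j$ common neighbours. ∎

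**Lemma 7.** *Let $V$ be the disjoint union of sets $S,T,W,R$. Suppose that $|S|\ge k-1$ and that every vertex of $R$ has at most $k-1$ neighbours in $T\cup W$. Then*
$$2e(T)+e(T,W)\ge(2k-1)(|T|-|S|).$$

*Proof.* Let $X$ and $Y$ be disjoint copies of $T$ and $T\cup W$, respectively. Form a bipartite graph $H$ with parts $X$ and $Y$ by joining $x\in X$ to $y\in Y$ when the corresponding vertices are adjacent in $G$. Then $e(H)=2e(T)+e(T,W)$.

Take $A\subseteq V(H)$ as in Lemma 4. Let $A_1\subseteq T$ and $A_2\subseteq T\cup W$ correspond to $A\cap X$ and $A\cap Y$. Put
$$\lambda_1=|\Lambda_G(A_1)\cap(T\cup W)|,\qquad \lambda_2=|\Lambda_G(A_2)\cap T|,$$
so that $|\Lambda_H(A)|=\lambda_1+\lambda_2$.

Neither $\Lambda_G(A_1)$ nor $\Lambda_G(A_2)$ meets $R$. Applying (3) to $A_i$ and the set $S\cup\Lambda_G(A_i)$ gives
$$|A_1|\le|S|+\lambda_1,\qquad |A_2|\le|S|+|W|+\lambda_2.$$
Therefore
$$\frac{2e(H)}{2k-1}\ge 2|T|+|W|-|A_1|-|A_2|+\lambda_1+\lambda_2\ge 2(|T|-|S|).\qquad∎$$

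*Proof of Proposition 5.* Write
$$U=V\setminus(S\cup T),\qquad s=|S|,\qquad \rho=|T|-|S|,\qquad c=c(S,T),$$
and $D=D(S,T)=2e(T)+e(T,U)$.

**Case 1: $s\ge k-1$.** Say that a component $C$ of $G[U]$ has

* type 0 if $e(C,T)=0$;
* type 1 if $1\le e(C,T)\le 2k-2$;
* type 2 if $e(C,T)\ge 2k-1$.

Let $c_i$ be the number of components of type $i$. Since $D\ge e(T,U)$,
$$D-c_1\ge(2k-1)c_2.\tag{4}$$

Select one vertex from each component of type 0. From each component of type 1, select a vertex with at least $k$ neighbours in $T$ if there is one, and select nothing otherwise. Let $P$ be the set of selected vertices, let $W$ be the union of the components of type 2, and let $R=U\setminus(P\cup W)$.

We check that every $v\in R$ has at most $k-1$ neighbours in $T\cup P\cup W$. Let $C$ be the component containing $v$. The vertex $v$ has no neighbours in $W$, and there are three possibilities.

* If $C$ has type 0, then $d_{T\cup P}(v)\le1\le k-1$.
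* If $C$ has type 1 and no selected vertex, then $d_{T\cup P}(v)=d_T(v)\le k-1$.
* If $C$ has type 1 and selected vertex $u$, then $d_T(v)\le e(C,T)-d_T(u)\le k-2$. So $d_{T\cup P}(v)\le k-1$.

Thus Lemma 7 applies to the sets $S,\ T\cup P,\ W,\ R$. The set $P$ is independent and sends no edges to $W$, so the lemma gives
$$2e(T)+2\sum_{u\in P}d_T(u)+e(T,W)\ge(2k-1)(\rho+|P|).$$
Equivalently,
$$D\ge(2k-1)\rho+\sum_{C\text{ of type 0 or 1}}\Bigl(e(C,T)+\sum_{u\in P\cap C}\bigl(2k-1-2d_T(u)\bigr)\Bigr).$$

In the outer sum, a component of type 0 contributes $2k-1$. A component of type 1 with no selected vertex contributes $e(C,T)\ge1$. A component of type 1 with selected vertex $u$ contributes at least $2k-1-e(C,T)\ge1$, because $d_T(u)\le e(C,T)$. Hence
$$D-c_1\ge(2k-1)(\rho+c_0),\tag{5}$$
which proves (a).

For (b), multiply (5) by $\frac{t}{2k-1}$, multiply (4) by $\frac{2k-1-t}{2k-1}$, and add. Since $1\le t\le 2k-2$, we obtain
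$$D-c_1\ge t\rho+tc_0+(2k-1-t)c_2\ge t\rho+c_0+c_2,$$
as required.

**Case 2: $s\le k-2$.** Put $p=2k-1$ if $U=\emptyset$, and $p=2k-2$ otherwise. We first prove that
$$D\ge(2k-1)|T|-ps.\tag{6}$$

Let $L=\{u\in T:d_{V\setminus S}(u)\le 2k-2\}$. If $L=\emptyset$, then (6) is clear. Otherwise choose $v\in L$ with $d_{V\setminus S}(v)$ minimum, and write $d_{V\setminus S}(v)=2k-1-a$. By Lemma 6, $1\le a\le s$. Let $M=S\cup N_G(v)$, so that $|M|=2k-1+s-a$.

By Lemma 6, each $u\in L$ has at least $2k-2-s$ neighbours in $N_G(v)\setminus S$. It has at most $2k-2$ neighbours outside $S$, and hence at most $s$ neighbours outside $M$. Choose $K\subseteq M$ with $|K|=k-1-s\ge1$, and let $A=(V\setminus M)\cup K$. Then $\Lambda_G(A)\cap L=\emptyset$.

* If $|A|\ge k$, then $|A|\le|\Lambda_G(A)|\le n-|L|$. So $|L|\le|M|-|K|\le|M|-1$.
* If $|A|\le k-1$, then $n-|M|\le s$. So $|L|\le|T|=n-s-|U|\le|M|-|U|$.

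In both cases $|L|\le p+s-a$. Since $a\le s\le p$, we conclude that
$$(2k-1)|T|-D\le a|L|\le a(p+s-a)=ps-(s-a)(p-a)\le ps.$$
This proves (6), and hence (a).

We turn to (b). If $U=\emptyset$, then $c=0$ and $D\ge\max\{0,(2k-1)\rho\}\ge t\rho$. If $T=\emptyset$, then $s\ge1$, and $G-S$ is connected by Lemma 6, so $t\rho+c=-ts+1\le0=D$. We may therefore assume that $T$ and $U$ are both nonempty.

We claim that $c\le|T|$. This is clear if $c=1$. If $c\ge2$, then Lemma 6, applied to two vertices in different components of $G[U]$, gives $|S\cup T|\ge 2k-2$. Let $Q$ consist of one vertex from each component. Every vertex of $U$ has at most $s+1\le k-1$ neighbours in $S\cup Q$, so $\Lambda_G(S\cup Q)\subseteq S\cup T$. By (3), $s+c\le s+|T|$, which proves the claim.

Now (6), with $p=2k-2$, gives $D-|T|\ge(2k-2)\rho$. Lemma 6 gives $D\ge(2k-1-s)|T|\ge|T|$. Hence
$$D-c\ge D-|T|\ge\max\{0,(2k-2)\rho\}\ge t\rho.\qquad∎$$

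## 4. Proofs of Theorems 1 and 3

For $f:V(G)\to\mathbb Z_{\ge0}$, an *$f$-factor* is a spanning subgraph in which each vertex $v$ has degree $f(v)$. Write $f(A)=\sum_{v\in A}f(v)$.

**Tutte's $f$-factor theorem** [6]. *Let $G$ be a graph, possibly with multiple edges. For disjoint $S,T\subseteq V(G)$, let $q_f(S,T)$ be the number of components $C$ of $G-S-T$ for which $f(C)+e(C,T)$ is odd, and put*
$$\delta_f(S,T)=f(S)-f(T)+\sum_{v\in T}\deg_{G-S}(v)-q_f(S,T).$$
*Then $G$ has an $f$-factor if and only if $\delta_f(S,T)\ge0$ for all disjoint $S,T$. Moreover, $\delta_f(S,T)\equiv f(V(G))\pmod 2$.*

In particular, when $f(V(G))$ is even, it suffices to show that $\delta_f(S,T)\ge-1$ for all disjoint $S,T$.

*Proof of Theorem 1.* Let $f$ be the required degree function. In both parts $f(V(G))$ is even, and $f(S)-f(T)\ge t(|S|-|T|)-1$ for all disjoint $S,T$.

The graph $G$ is connected by Lemma 6, so $\delta_f(\emptyset,\emptyset)=0$. If $S\cup T\ne\emptyset$, then Proposition 5(b) gives
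$$\delta_f(S,T)\ge t(|S|-|T|)-1+D(S,T)-c(S,T)\ge-1.$$
So $G$ has an $f$-factor. ∎

*Proof of Theorem 3.* Put $h=2k-1$ and
$$\varphi(S,T)=h(|S|-|T|)+D(S,T).$$
By Proposition 5(a), $\varphi(S,T)\ge0$ for all disjoint $S,T$.

For part 1, double every edge of $G$ and take $f\equiv2h$. In this multigraph $q_f(S,T)=0$ and $\delta_f(S,T)=2\varphi(S,T)\ge0$, so there is an $f$-factor. Give each edge of $G$ weight equal to half the number of its copies in this factor.

For part 2, take $f\equiv h$ in $G$ and fix disjoint $S,T$. Let $I$ be the set of isolated vertices $u$ of $G-S-T$ for which $h+d_T(u)$ is odd. Since $G$ has no induced $2K_2$, at most one component of $G-S-T$ contains an edge. Hence $q_f(S,T)\le|I|+1$.

No $u\in I$ has $d_T(u)=h$, so $I$ is the disjoint union of
$$I^+=\{u\in I:d_T(u)>h\}\qquad\text{and}\qquad I^-=\{u\in I:d_T(u)<h\}.$$
All neighbours of vertices of $I$ lie in $S\cup T$. Therefore
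$$0\le\varphi(S\cup I^+,T\cup I^-)=\varphi(S,T)-\sum_{u\in I}|d_T(u)-h|\le\varphi(S,T)-|I|.$$
It follows that $\delta_f(S,T)=\varphi(S,T)-q_f(S,T)\ge-1$. Since $G$ has even order, it has an $h$-factor. ∎

## 5. The construction: proof of Theorem 2

Put $h=2k-1$. The *half graph* has vertices $x_1,\dots,x_h,y_1,\dots,y_h$, with $x_iy_j$ an edge exactly when $i\le j$. It has $h(h+1)/2=kh$ edges.

Let $r\ge1$ and $A=\{x_{i_1},\dots,x_{i_a}\}$ with $i_1<\dots<i_a$. Each vertex $y_{i_j}$ with $j\ge r$ has at least $r$ neighbours in $A$, and there are at least $a-(r-1)$ such vertices. The two sides of the half graph are symmetric under $x_i\leftrightarrow y_{h+1-i}$. Hence the disjoint union of two half graphs has the following property.

> $(\ast)$ If $A$ is a subset of one side and $r\ge1$, then at least $|A|-2(r-1)$ vertices of the other side have at least $r$ neighbours in $A$.

Define a split graph $J$ as follows. Start with two disjoint half graphs. Let $X$ be the set of their $2h$ $x$-vertices. Let $Y$ consist of their $2h$ $y$-vertices and one new vertex, and make $Y$ a clique. Then $X$ is independent, $e(X,Y)=2kh$, and $J$ has odd order $4h+1$.

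**Lemma 8.** *Every $A\subseteq V(J)$ satisfies $|\Lambda_J(A)|\ge|A|-(2k-2)$.*

*Proof.* Let $a=|A\cap X|$ and $b=|A\cap Y|$.

Suppose that $b\le k-1$. By $(\ast)$, at least $a-2(k-b-1)$ vertices of $Y$ have at least $k-b$ neighbours in $A\cap X$. At most $b$ of them lie in $A$, and each of the others has $b$ further neighbours in $A\cap Y$. Thus
$$|\Lambda_J(A)|\ge a-2(k-b-1)-b=a+b-(2k-2).$$

Suppose that $b=k$. By $(\ast)$, at least $a$ vertices of $Y$ have a neighbour in $A\cap X$. Each of them also has at least $k-1$ neighbours in $A\cap Y$. Since $k\ge2$, we get $|\Lambda_J(A)|\ge a\ge a+b-(2k-2)$.

Suppose that $b\ge k+1$. Then $Y\subseteq\Lambda_J(A)$, and $|Y|\ge a+1$. At least $b-1$ vertices of $A\cap Y$ belong to the half graphs. So by $(\ast)$, at least $b-1-(2k-2)$ vertices of $X$ lie in $\Lambda_J(A)$. Again $|\Lambda_J(A)|\ge a+b-(2k-2)$. ∎

Let $p\ge4k$ be any even integer, and put
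$$m=2hp,\qquad s=(h-1)m+p.$$
Let $G$ consist of $m$ disjoint copies of $J$ together with a set $S$ of $s$ further vertices, each adjacent to all other vertices of $G$. The order of $G$ is
$$n=s+(4h+1)m=(10h^2+1)p,$$
which is even. Split graphs are chordal, and chordality is preserved by taking disjoint unions and adding universal vertices. So $G$ is chordal.

**The binding number of $G$.** Let $|A|\ge k$ and $\Lambda_G(A)\ne V(G)$, and put $j=|A\cap S|$.

If $j\ge k$, then $|A|=k$, since otherwise $\Lambda_G(A)=V(G)$. In this case $|\Lambda_G(A)|=n-k\ge2|A|$.

If $j\le k-1$, we use $S\setminus A\subseteq\Lambda_G(A)$ and apply Lemma 8 in each copy of $J$. This gives
$$|\Lambda_G(A)|\ge(s-j)+(|A|-j)-(h-1)m=|A|+p-2j\ge|A|+\frac p2.$$
Since $|A|\le n$, we conclude that
$$\beta^k(G)\ge1+\frac p{2n}=1+\frac1{20h^2+2}\ge1+\frac1{80k^2}.$$

**$G$ has no $t$-factor with $t\ge h$.** Suppose that $F$ is such a factor. Fix a copy of $J$, and let $\ell$ be the number of edges of $F$ between this copy and $S$. The degrees in $F$ of the vertices of $X$ sum to $2ht$, and edges inside $J$ account for at most $2kh$ of this sum. So
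$$\ell\ge 2ht-2kh=t(h-1)+2k(t-h).\tag{7}$$

We claim that
$$\ell\ge t(h-1)+\frac th.\tag{8}$$
If $t>h$, this follows from (7), because $2k(t-h)\ge1+(t-h)\ge t/h$. If $t=h$, then summing the degrees in $F$ over the copy of $J$ gives $\ell\equiv h(4h+1)\equiv1\pmod2$. The right side of (7) is then the even number $h(h-1)$. So $\ell\ge h(h-1)+1$, which is (8).

At most $ts$ edges of $F$ meet $S$. Summing (8) over the $m$ copies of $J$ and dividing by $t$ gives
$$s\ge(h-1)m+\frac mh=(h-1)m+2p.$$
This contradicts the definition of $s$ and completes the proof of Theorem 2. ∎

## 6. A remaining question

Chen et al. [3] also proved that a graph of even order with $\beta^k(G)\ge1$ has $k-1$ edge-disjoint perfect matchings. The factors given by Theorem 1 need not decompose into perfect matchings, so we do not improve that lower bound. Theorem 2 shows that no more than $2k-2$ such matchings can be guaranteed. The exact number remains open.
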